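\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Voter-model origin of the apparent first-order transition in a 2D random-field Ising model with conflicting dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the master equation of the square-lattice Ising model with Metropolis rates and rapidly renewed random fields, drawn from two gaussians of width $\sigma$ centered at $\pm h_o$. Simulations have suggested a first-order transition at $h_o=2$, low temperature $T$ and small $\sigma>0$. We prove that there is no transition of any order for $h_o\ge2$: for all $T>0$ and $\sigma\ge0$ the steady state is unique and its correlations decay exponentially. We then show that the model approaches the voter model near $h_o=2$, $T=0$, and we solve it in a scaling window around that point as $\sigma\to0$. On the infinite lattice, all translation-invariant steady states have the same local order parameter and the same energy to leading order. Both are explicit continuous functions of one scaling variable. On $L\times L$ lattices we obtain the exact limiting distribution of the magnetization. It gives a susceptibility proportional to $L^2$, and it develops a jump when $L^2\ln L$ is small compared with the inverse flip rate of a fully aligned spin. The two reported signatures of a first-order transition thus arise as finite-size effects.
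\end{abstract}

\maketitle

\section{Introduction}

The Random Field Ising Model is the standard description of a ferromagnet whose order competes with local fields \cite{young}. If the fields are renewed much faster than the spins relax, the dynamics becomes a mixture of kinetics with different Hamiltonians. Detailed balance is then lost in general, and the steady state is not known \cite{dickman}. This nonequilibrium random-field Ising model (NRFIM) has been studied exactly in one dimension \cite{lacomba} and in mean-field theory \cite{alonso}.

On the square lattice, Crokidakis \cite{crok} simulated the NRFIM with double-gaussian fields. At $h_o=2$ and $\sigma=0.2$ he found a jump in the magnetization and a susceptibility peak growing as $L^{2.087\pm0.036}$, and he interpreted them as a first-order transition. Similar features appeared for $\sigma=0.1$ and $0.3$, but not for $\sigma=0$ or $\sigma>0.3$. Tricritical behavior was later reported on the cubic lattice \cite{crok3d}. We know of no analytical confirmation or refutation of the two-dimensional result. For an oscillating uniform field, a similar claim was traced to finite-size effects \cite{korniss}.

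Our approach links the NRFIM to the voter model. Numerically, the voter model ends the critical line of a two-parameter family of kinetic Ising models \cite{oliveira,drouffe}. Transitions in its class have order-parameter exponent zero \cite{dornic} and a phenomenological Langevin description \cite{alhammal}. Rigorous reaction-diffusion limits for perturbed voter models are known in dimensions $d\ge3$ \cite{cdp,asd}, and Wright--Fisher limits on finite graphs are known for the voter model \cite{cox,ccc} and for weak selection \cite{chen}. The closest results in $d=2$ are those of Cox, Merle and Perkins \cite{cmp} and Cox and Perkins \cite{cp}. They treat perturbations for which the two uniform states are absorbing, and they prove low-density limits and coexistence. The $\ln^3$ scale used below and the short-time comparison with the voter model come from their work. Here we need bulk noise, arbitrary densities, and steady states on the ordering side as well.

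We prove three results. Theorem~\ref{th1} excludes any transition for $h_o\ge2$, which includes the parameters analyzed in \cite{crok}. Theorem~\ref{th2} determines the local structure of the infinite-lattice steady states at the low-temperature end of the phase boundary, for small $\sigma$, and shows that order sets in continuously. Theorem~\ref{th3} gives the finite-size scaling function and shows how a finite lattice imitates a first-order transition.

\section{Model and Method}

We take $\mathcal{H}=-\sum_{\langle x,y\rangle}s_xs_y-\sum_xh_xs_x$ with $s_x=\pm1$, in units $J=k_B=1$. The lattice is $\Z^2$ or a torus with $N=L^2$ sites, $L\ge3$. Each spin attempts a Metropolis flip at rate one, in a fresh field $h=\pm h_o+\sigma\zeta$, where the sign is fair and $\zeta$ is a standard gaussian. If $S_x$ is the sum of the four neighbors of $x$, the flip rate is
\begin{equation}\label{rate}
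c_x=w(s_xS_x),\qquad w(k)=\E\min\{1,e^{-2(k+h)/T}\}.
\end{equation}
These rates define the master equation of \cite{crok}; they correspond to updating randomly chosen sites. We always assume $T>0$. Since $w$ is nonincreasing, the dynamics is attractive: it can be coupled so as to preserve the order of configurations \cite{liggett}. Steady-state averages are written $\av{\cdot}$. On the torus the steady state is unique, and we put $m=N^{-1}\sum_xs_x$ and $\chi=N(\av{m^2}-\av{|m|}^2)/T$.

Let $Y$ be the sum of $h$ and an independent variable with density $T^{-1}e^{-2|y|/T}$. Let $\rho_k$ be the density of $Y$ at $k$, and $p_k=\Prob(|Y|<k)$. The symmetry of $h$ gives, for $k\ge0$,
\begin{equation}\label{evenodd}
w(k)+w(-k)=1+T\rho_k,\qquad w(-k)-w(k)=p_k.
\end{equation}
Let $e_j$ be the $j$th elementary symmetric polynomial in the four neighboring spins, and write $s_B=\prod_{y\in B}s_y$. For $S_x=4,2,0$ the vector $(e_1,e_2,e_3,e_4)$ equals $(4,6,4,1)$, $(2,0,-2,-1)$, $(0,-2,0,1)$. Hence
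\begin{eqnarray}
-2s_xc_x&=&-Gs_x+\gamma_1e_1+\gamma_3e_3+s_x(\gamma_2e_2+\gamma_4e_4)\nonumber\\
&=&-Gs_x+\sum_A\gamma_As_{x+A},\label{expansion}
\end{eqnarray}
where
\begin{eqnarray}
8\gamma_1=p_4+2p_2,\qquad 8\gamma_3=p_4-2p_2,\qquad 8\gamma_2=T(\rho_0-\rho_4),\nonumber\\
8\gamma_4=T(4\rho_2-\rho_4-3\rho_0),\qquad G=1+T(\rho_4+4\rho_2+3\rho_0)/8.\label{gammas}
\end{eqnarray}
Here $A$ runs over the subsets of odd size, other than $\{0\}$, of the cross formed by the origin and its neighbors. Note that $1\le G\le2$.

The voter model has rates $v(k)=(4-k)/8$. It satisfies $\E\,s_A(t)=\E_A\,s_{B_t}(0)$, where $B_t$ is a system of rate-one simple random walks that start from $A$ and annihilate in pairs \cite{liggett}. For two neighboring sites, $\Prob_A(B_t\ne\emptyset)\sim\pi/\ln t$ \cite{lawler}. We also use Proposition~1.6 of \cite{cp}, which extends a result of \cite{cmp}. For disjoint nonempty finite sets $A_1,\dots,A_n\subset\Z^2$ with $n\ge2$, start coalescing walks from their union. Then the probability that the clusters at time $t$ are exactly $A_1,\dots,A_n$ is asymptotic to a positive finite constant times $(\ln t)^{-n(n-1)/2}$. Annihilating walks are the odd clusters of coalescing walks. Summing over partitions therefore gives, for $|A|=3$ or $5$,
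\begin{equation}\label{K}
\Prob_A(|B_t|=3)\sim\frac{K_A}{\ln^3t},\qquad \Prob_A(|B_t|=5)=O(\ln^{-10}t),
\end{equation}
with $0<K_A<\infty$. We write $K_3$ for the constant of three neighbors of a site, and $K_5$ for that of the whole cross.

By \textit{the window} we mean any limit $\sigma\to0$ in which
\begin{equation}\label{window}
T+|2-h_o|=O(\Delta),\qquad \frac{4K_3(2-h_o)-K_5T}{\Delta}\to r,
\end{equation}
where $\Delta=16\,\sigma^{-4}e^{-2/\sigma^2}$. Every real $r$ can occur. We define
\[
\epsilon=w(4),\qquad t_*=\frac{1}{2\epsilon},\qquad \ell=\ln t_*,\qquad \eta=\max_{k=0,\pm2,\pm4}|w(k)-v(k)|.
\]
Below, $\Phi$ is the standard gaussian distribution function, $C$ denotes constants that do not depend on $\sigma$, and $\|X\|_p=(\E|X|^p)^{1/p}$.

\begin{lemma}\label{lem1}
In the window, $\epsilon\sim\frac12\Phi(-2/\sigma)$, $\ell\sim2/\sigma^2$, $\eta t_*=O(\ell^3)$, and
\[
-t_*\ell^{-3}\sum_{|A|\ge3}\gamma_AK_A\to r.
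\]
\end{lemma}

\begin{proof}
Put $y=T/\sigma$ and $z=(2-h_o)/\sigma$. With $\xi$ exponential of mean one, $w(k)=\Prob(k+h<T\xi/2)$, that is,
\[
2w(k)=\E\,\Phi\Big(\frac{2-k}{\sigma}-z+\frac{y\xi}{2}\Big)+\E\,\Phi\Big(-\frac{2+k}{\sigma}+z+\frac{y\xi}{2}\Big).
\]
We have $(\ln\Phi)'\le C/\sigma$ on $[-3/\sigma,\infty)$ and $(y+|z|)/\sigma\to0$. Hence $\E\,\Phi(-2/\sigma\pm z+y\xi/2)\sim\Phi(-2/\sigma)$, and the terms centered at $-4/\sigma$ and $-6/\sigma$ are negligible in comparison. This gives $\epsilon$ and $\ell$. It also gives $\Delta\sim8\sqrt{2\pi}\,\sigma\epsilon\ell^3$, so that $y,z=O(\epsilon\ell^3)$. Moreover $w(k)=v(k)+O(\epsilon)$ for $k=0,\pm4$, and expanding $\Phi$ at the origin,
\[
w(\pm2)=v(\pm2)+\frac{y\mp2z}{4\sqrt{2\pi}}+O(\epsilon).
\]
By (\ref{evenodd}) and (\ref{gammas}), up to errors $O(\epsilon)$ we have $\gamma_2=0$, $\gamma_3=-z/(4\sqrt{2\pi})$ and $\gamma_4=y/(4\sqrt{2\pi})$. Four sets carry $\gamma_3$ and one carries $\gamma_4$, so the last claim follows from (\ref{window}).
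\end{proof}

Thus the NRFIM tends to the voter model in the window. This requires $\sigma>0$. For $\sigma=0$ we have $w(-2)=1$ if $h_o\le2$ and $w(2)\ge1/2$ if $h_o\ge2$, so $\eta\ge1/4$.

Whenever we work in the window, time is measured in units of $t_*$. Let $(\mathcal{D}\phi)_x=t_*(\frac14\sum_{y\sim x}\phi_y-\phi_x)$ and $P_t=e^{t\mathcal{D}}$. On $\Z^2$ the standard estimates \cite{lawler} are
\begin{equation}\label{kernel}
P_t(x,y)\le\frac{C}{tt_*},\qquad \sum_y|P_t(x,y)-P_t(x',y)|\le\frac{C|x-x'|}{\sqrt{tt_*}}.
\end{equation}
Also, two walks at distance $d$ meet before time $t$ with probability at most $C\ln(2+tt_*/d^2)/\ln(tt_*)$ when $tt_*\ge2$. We define the \textit{local magnetization}
\[
M=P_\delta\,s,\qquad \delta=\ell^{-10}.
\]
It averages the spins over a distance of order $\sqrt{t_*}/\ell^5$. The spins obey
\begin{equation}\label{sde}
ds=(\mathcal{D}s+D)\,dt+dn,\qquad D_x=-s_x+t_*\sum_A\gamma'_A(s_{x+A}-s_x).
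\end{equation}
Here $\gamma'_A=\gamma_A-1/4$ if $|A|=1$ and $\gamma'_A=\gamma_A$ otherwise; the term $-s_x$ is found by evaluating (\ref{expansion}) at $s\equiv1$. We have $\gamma_A'=O(\eta)$ and $|D_x|\le C\ell^3$. The $n_x$ are orthogonal martingales with predictable brackets $4t_*c_x\,dt$. The next two lemmas hold in the window, on $\Z^2$ and on tori with $N$ of order $t_*/\ell$, uniformly in the initial configuration.

\begin{lemma}\label{lem2}
There are numbers $r_\sigma\to r$ such that, with $f(u)=r_\sigma u(1-u^2)-u$ and for neighbors $x,y$,
\begin{eqnarray}
\E\,D_x(\delta)=f(M_x(0))+O(\ell^{-1}\ln\ell),\label{drift}\\
\E[1-s_x(\delta)s_y(\delta)]=\pi\ell^{-1}[1-M_x(0)^2]+o(\ell^{-1}).\label{bond}
\end{eqnarray}
The right side of (\ref{bond}) is also the value of $2\E\,c_x(\delta)$. In addition, $\E\,c_x(t)\le C/\ell$ for all $t\ge t_*^{-1/2}$.
\end{lemma}

\begin{proof}
Take $x=0$. The generators of the NRFIM and of the voter model, applied to $s_B$, differ by at most $2\eta t_*|B|$. Since $|B_t|\le|A|$, Duhamel's formula gives
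\begin{equation}\label{compare}
|\E\,s_A(t)-\E_A\,s_{B_t}(0)|\le C|A|\ell^3t.
\end{equation}
Let $A$ be a subset of the cross. On the torus, the walks can be coupled up to time $\delta$ with walks on $\Z^2$, except with probability $O(\delta t_*/N)=O(\ell^{-9})$. So we work on $\Z^2$, and we construct $B_t$ from independent walks by deleting pairs when they meet.

Put $\delta_0=\ell^{-20}$. By (\ref{kernel}), outside an event of probability $O(\ell^{-6})$ the independent walks are at least $\ell^{-3}\sqrt{\delta_0t_*}$ apart at time $\delta_0$. From such positions they meet before time $\delta$ with probability $O(\ell^{-1}\ln\ell)$. If annihilations after $\delta_0$ are ignored, the conditional mean of $s_{B_\delta}$ is $\prod_{y\in B_{\delta_0}}(P_{\delta-\delta_0}s)_y$. By (\ref{kernel}), each factor differs from $M_0$ by at most $C(|y|+\sqrt{\delta_0t_*})/\sqrt{\delta t_*}$, and the sum of these bounds has mean $O(\ell^{-5})$. Therefore
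\begin{equation}\label{local}
\E_A\,s_{B_\delta}=\E_A\,M_0^{|B_{\delta_0}|}+O\Big(\ell^{-5}+\Prob_A(|B_{\delta_0}|\ge2)\frac{\ln\ell}{\ell}\Big).
\end{equation}
Note that $\ln(\delta_0t_*)\sim\ell$. For odd $|A|$, (\ref{K}) shows that the right side is $M_0+q_A(M_0^3-M_0)+O(\ell^{-4}\ln\ell)$. Here $q_A=\Prob_A(|B_{\delta_0}|=3)$ vanishes for single sites and is otherwise asymptotic to $K_A\ell^{-3}$. This gives (\ref{drift}) with $r_\sigma=-t_*\sum_A\gamma_Aq_A$, which tends to $r$ by Lemma~\ref{lem1}.

For two neighbors, (\ref{local}) gives (\ref{bond}). The claims on $c_x$ follow from $c_x=\frac18\sum_{y\sim x}(1-s_xs_y)+O(\eta)$. For the last one, use (\ref{compare}) at $t=t_*^{-1/2}$, when a pair has survived with probability $O(1/\ell)$, and then the Markov property.
\end{proof}

\begin{lemma}\label{lem3}
Let $W(t)=\int_0^te^{-(t-a)}P_{t-a+\delta}\,dn(a)$. For all $t\ge0$,
\begin{eqnarray}
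M(t)&=&e^{-t}P_tM(0)+\int_0^te^{-(t-a)}P_{t-a}[f(M(a))+M(a)]\,da\nonumber\\
&&+\,W(t)+\mathcal{E}(t),\label{mild}
\end{eqnarray}
with $\|\mathcal{E}_x(t)\|_2\le C\ell^{-1}\ln\ell$. On $\Z^2$ we have $\|W_x(t)\|_2^2\le C\ell^{-1}\ln\ell$. On the torus the same bound holds with $Ct$ added.
\end{lemma}

\begin{proof}
By (\ref{sde}), formula (\ref{mild}) is exact with $\mathcal{E}=0$ if $f(M(a))$ is replaced by $P_\delta D(a)$. Times $a\le\delta$ contribute $O(\ell^3\delta)$. Let $\mathcal{F}_a$ be the history up to time $a$. For $a>\delta$, (\ref{drift}) gives
\[
D(a)=f(M(a-\delta))+O(\ell^{-1}\ln\ell)+\tilde D(a),\qquad \E[\tilde D(a)\,|\,\mathcal{F}_{a-\delta}]=0.
\]
The variables $\tilde D_y(a)$ are $O(\ell^3)$ and are uncorrelated at times more than $\delta$ apart. Their contribution thus has $L^2$ norm $O(\ell^3\sqrt\delta)=O(\ell^{-2})$. In the first term, shifting $a$ by $\delta$ absorbs the factor $P_\delta$, with error $O(\delta)$. This proves the bound on $\mathcal{E}$.

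On $\Z^2$, (\ref{kernel}) and the last claim of Lemma~\ref{lem2} give
\begin{equation}\label{bracket}
t_*\int_0^t\sum_yP_{t-a+\delta}(x,y)^2\,\E\,c_y(a)\,da\le\frac{C}{\ell}\ln\Big(2+\frac t\delta\Big),
\end{equation}
because times $a\le t_*^{-1/2}$ contribute only $O(t_*^{-1/2}/\delta)$. With the extra weight $e^{-2(t-a)}$ the bound becomes $C\ell^{-1}\ln\ell$ for all $t$, which controls $\|W_x(t)\|_2^2$. On the torus, $\sum_yP_t(x,y)^2\le C/(tt_*)+C/N$, and the second term adds at most $C(t+\ell t_*^{-1/2})$.
\end{proof}

\section{Results}

We begin with the region $h_o\ge2$. No limit is taken here, and time has its original units.

\begin{theorem}\label{th1}
Let $h_o\ge2$, $\sigma\ge0$, $T>0$, and put $\kappa=\frac18\E\,e^{-2|h|/T}$. On $\Z^2$ and on every torus, the steady state is unique, $\av{s_x}=0$, and every correlation $\av{s_B}$ is analytic in $T$. For every initial state,
\[
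|\E\,s_B(t)-\av{s_B}|\le2e^{-\kappa t},\qquad |\av{s_xs_y}|\le e^{-\kappa\,{\rm dist}(x,y)/2},
\]
where ${\rm dist}$ is the graph distance. In particular $T\chi\le1+16/\kappa^2$ for all $L$.
\end{theorem}

\begin{proof}
We use the contraction criterion of Holley and Stroock \cite{holley,liggett}. The point is to verify, at all temperatures, that
\begin{equation}\label{gap}
G-\sum_A|\gamma_A|\ge T\rho_0/8=\kappa.
\end{equation}
Put $\mu=1-\max\{p_4,2p_2\}$. By (\ref{gammas}), the left side equals
\begin{equation}\label{gap2}
\mu+T\min\Big\{\rho_2,\frac{\rho_4+3\rho_0}{4}\Big\}-\frac34T|\rho_0-\rho_4|.
\end{equation}
Write $Y=\pm h_o+X$. The density $\psi$ of $X$ is the convolution of a centered gaussian with $T^{-1}e^{-2|y|/T}$. It is therefore even and log-concave, hence nonincreasing on $[0,\infty)$, and it satisfies $T|\psi'|\le2\psi$. We have $2\rho_k=\psi(h_o-k)+\psi(h_o+k)$. Since $|h_o-2|$ and $|h_o-4|$ are at most $h_o$, both $\rho_2$ and $\rho_4$ are at least $\rho_0/2$. So the minimum in (\ref{gap2}) is at least $\rho_0/2$. Moreover,
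\[
1-p_4=2\int_4^\infty\rho_k\,dk\ge T\rho_4,\qquad 1-2p_2\ge\Prob(|X|<h_o-2).
\]
The first inequality uses $T|\psi'|\le2\psi$, and the second uses $p_2\le\Prob(X>h_o-2)$. In particular $\mu\ge0$.

If $\rho_4\le\rho_0$, then $|\rho_0-\rho_4|\le\rho_0/2$, and (\ref{gap2}) is at least $T\rho_0/8$. If $\rho_4>\rho_0$, then
\[
T(\rho_4-\rho_0)\le\frac T2[\psi(|h_o-4|)-\psi(h_o)]\le\Prob(|h_o-4|<X<h_o).
\]
This interval has length at most $2(h_o-2)$, so its probability is at most $\Prob(|X|<h_o-2)$. Hence $T(\rho_4-\rho_0)\le\mu$, and (\ref{gap2}) is at least $T\rho_0/2$. This proves (\ref{gap}).

Let $C_B=\E\,s_B(t)$, so that $C_\emptyset=1$. By (\ref{expansion}),
\begin{equation}\label{hier}
\frac{dC_B}{dt}=-G|B|C_B+\sum_{x\in B}\sum_A\gamma_A\,C_{(B\setminus x)\triangle(x+A)},
\end{equation}
where $\triangle$ is the symmetric difference. On the torus, (\ref{gap}) shows that the largest difference between two solutions decays at least as $e^{-\kappa t}$. The bound passes to $\Z^2$ on letting $L\to\infty$ at fixed $t$. This gives uniqueness and relaxation, and spin-flip symmetry gives $\av{s_x}=0$.

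In the steady state, (\ref{hier}) expresses each $C_B$ with $B\ne\emptyset$ as a combination of correlations, with total absolute weight at most $1-\kappa/G\le e^{-\kappa/2}$. This is a contraction in the supremum norm. Its coefficients extend analytically to complex $T$ near the positive axis, so its fixed point is analytic.

Now iterate this relation, starting from $B=\{x,y\}$. Every set produced is the symmetric difference of two sets of odd size, descended from $x$ and from $y$. Each step lowers their distance by at most one. We can therefore iterate ${\rm dist}(x,y)$ times before the empty set can stop the iteration, which gives the decay. Finally, $T\chi\le\sum_y\av{s_0s_y}\le1+\sum_{j\ge1}4je^{-\kappa j/2}\le1+16/\kappa^2$.
\end{proof}

Thus, at $h_o=2$, neither a jump nor the growth $\chi\sim L^2$ can persist at a positive temperature as $L\to\infty$. Any phase boundary lies in $h_o<2$. We now examine its low-temperature end, where the first-order segment was placed in \cite{crok}. Define
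\[
m_*=0\quad(r\le1),\qquad m_*=\sqrt{1-1/r}\quad(r>1).
\]

\begin{theorem}\label{th2}
Consider the window (\ref{window}) on $\Z^2$.

(i) If the initial spins are independent with mean $u_0$, then $\E|M_x(t)-\bar u(t)|\to0$ uniformly for bounded $t$, where
\begin{equation}\label{landau}
\frac{d\bar u}{dt}=(r-1)\bar u-r\bar u^3,\qquad \bar u(0)=u_0.
\end{equation}
Every steady state satisfies $|\av{s_x}|\le m_*+o(1)$.

(ii) For any choice of translation-invariant steady states, $|M_0|\to m_*$ in probability, and $\av{s_0s_x}\to m_*^2$ whenever $|x|/\sqrt{t_*}$ has a positive finite limit. For neighbors $x,y$,
\begin{equation}\label{energy}
1-\av{s_xs_y}=\frac{\pi\sigma^2}{2}\,[1-m_*^2+o(1)].
\end{equation}
\end{theorem}

\begin{proof}[Proof of (i)]
By (\ref{kernel}), $(P_tM(0))_x$ has mean $u_0$ and variance at most $C/(\delta t_*)$. The solution of (\ref{landau}) satisfies $\bar u(t)=e^{-t}u_0+\int_0^te^{-(t-a)}[f(\bar u)+\bar u]\,da+o(1)$. Subtract this from (\ref{mild}) and apply Gronwall's inequality to $\sup_x\E|M_x(t)-\bar u(t)|$.

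By attractiveness and symmetry, $|\av{s_x}|$ is at most $\E\,s_x(t)=\E\,M_x(t)$ for the all-plus start, for every $t$. Let $\sigma\to0$ and then $t\to\infty$; the solution with $u_0=1$ tends to $m_*$.
\end{proof}

Part (ii) does not follow from part (i), since the limiting dynamics has the fixed point $0$ even for $r>1$. We must show that the noise, although it vanishes in the limit, removes all unstable profiles from the steady state.

\begin{proof}[Proof of (ii)]
Run the stationary process for all real times, and define
\[
u(t)=\int_0^\infty e^{-a}P_a[f(M(t-a))+M(t-a)]\,da,\qquad Z=M-u.
\]
Both fields are uniformly bounded, and $|u_x-u_y|\le C|x-y|/\sqrt{t_*}$ by (\ref{kernel}). Lemma~\ref{lem3}, started in the remote past, gives $Z=W+\mathcal{E}$, where the integral defining $W$ now starts at $-\infty$. Hence $\|Z\|_2\le\ell^{-1/2+o(1)}$. Norms refer to a single site, whose choice does not matter.

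\textit{Step 1: the profile is almost static.} By its definition, $u$ satisfies
\begin{equation}\label{udot}
\dot u=\mathcal{D}u+f(u+Z)+Z.
\end{equation}
Let $F'=f$. The mean of $\frac12u_0(\mathcal{D}u)_0+F(u_0)$ is constant in time. By translation invariance and the symmetry of $\mathcal{D}$, this says $\E[\dot u_0(\mathcal{D}u+f(u))_0]=0$. With (\ref{udot}) we get $\|\dot u\|_2^2\le C\|\dot u\|_2\|Z\|_2$, and therefore
\begin{equation}\label{static}
\|\dot u\|_2+\|\mathcal{D}u+f(u)\|_2\le\ell^{-1/2+o(1)}.
\end{equation}
Regard $u(0)$ as a function of $x/\sqrt{t_*}$ and interpolate. These functions are uniformly bounded and Lipschitz. Along a subsequence they converge in law, locally uniformly, to a translation-invariant field $U$ on $\mathbb{R}^2$, and $|U|\le1$ because $Z\to0$. Testing (\ref{static}) against smooth functions gives, almost surely,
\begin{equation}\label{elliptic}
\frac14\nabla^2U+f_r(U)=0,\qquad f_r(U)=(r-1)U-rU^3.
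\end{equation}
By elliptic regularity, $U$ is smooth with bounded gradient.

\textit{Step 2: the linear response to the noise is small.} Let $H=\mathcal{D}+f'(u(0))$, a symmetric $\mathcal{F}_0$-measurable operator. Fix a constant $\Lambda\ge1$ that bounds $|f'(u(0))|$. Then
\begin{equation}\label{dom}
0\le e^{aH}(x,y)\le e^{\Lambda a}P_a(x,y).
\end{equation}
Choose $t_1$ so that $e^{\Lambda t_1}=\ell^{1/8}$. For $0\le t\le t_1$ put
\[
V(t)=u(t)-u(0),\qquad \Xi(t)=V(t)+W(t)-e^{-t}P_tW(0).
\]
By (\ref{static}) and Lemma~\ref{lem3}, both have $L^2$ norm at most $\ell^{-1/2+o(1)}$. Expand $f$ in (\ref{udot}) around $u(0)$, and use $dW=(\mathcal{D}-1)W\,dt+P_\delta\,dn$. This gives
\[
d\Xi=(H\Xi+g+R)\,dt+P_\delta\,dn,\qquad \Xi(0)=0.
\]
Here $g(t)=\mathcal{D}u(0)+f(u(0))+[1+f'(u(0))]e^{-t}P_tW(0)$ is $\mathcal{F}_0$-measurable, and $|R|\le C(V+Z)^2+C|\mathcal{E}|$. Since $V+Z$ is bounded,
\[
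\|R\|_{4/3}\le C\|V+Z\|_2^{3/2}+C\|\mathcal{E}\|_2\le\ell^{-3/4+o(1)}.
\]
Let $k_a(y)=(e^{aH}P_\delta)(0,y)$. By Duhamel's formula, $\Xi_0(t_1)$ is the sum of an $\mathcal{F}_0$-measurable term and of
\[
I=\int_0^{t_1}\sum_yk_{t_1-t}(y)\,dn_y(t),\qquad I'=\int_0^{t_1}(e^{(t_1-t)H}R(t))_0\,dt.
\]
By (\ref{dom}), $\|I'\|_{4/3}\le\ell^{-5/8+o(1)}$.

The predictable bracket of $I$ is $\int_0^{t_1}\alpha(t)\,dt$, with $\alpha(t)=4t_*\sum_yk_{t_1-t}(y)^2c_y(t)$. By (\ref{dom}), (\ref{bracket}) and the Markov property, $\E[\int_t^{t_1}\alpha\,|\,\mathcal{F}_t]\le\Gamma$ for every $t\in[0,t_1]$, with a deterministic $\Gamma=\ell^{-3/4+o(1)}$. Hence
\[
\E\Big(\int_0^{t_1}\alpha\Big)^2=2\,\E\int_0^{t_1}\alpha(t)\Big(\int_t^{t_1}\alpha\Big)dt\le2\Gamma^2.
\]
The jumps of the martingale defining $I$ are at most $C\ell^{1/8}/(\delta t_*)$. Burkholder's inequality \cite{burkholder} bounds $\E I^4$ by a constant times the mean squared bracket plus the fourth power of the jump bound. So $\|I\|_4\le\ell^{-3/8+o(1)}$. Since $\E[I\,|\,\mathcal{F}_0]=0$,
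\[
\E I^2=\E[I\,\Xi_0(t_1)]-\E[II']\le\|I\|_2\,\|\Xi_0(t_1)\|_2+\|I\|_4\|I'\|_{4/3}.
\]
We conclude that
\begin{equation}\label{upper}
\E I^2\le\ell^{-1+o(1)}.
\end{equation}

\textit{Step 3: the profile is stable.} We claim that $\E[c_y(t)\,|\,\mathcal{F}_0]\ge1/(C\ell)$ for $t\ge1$. By the Markov property it suffices to take $t=1$ and an arbitrary initial configuration. By attractiveness, $M_y(1-\delta)$ lies between its values for the all-minus and all-plus starts. By part (i) these converge to $\mp\bar u(1)$, where $u_0=1$ and $0<\bar u(1)<1$. Lemma~\ref{lem2} then gives the claim.

By (\ref{dom}), $k_a(y)\ge e^{-\Lambda\delta}e^{(a+\delta)H}(0,y)$, and by symmetry $\sum_ye^{bH}(0,y)^2=e^{2bH}(0,0)$. Keep only $1\le t\le2$ in $\E I^2=\E\int_0^{t_1}\alpha$ and compare with (\ref{upper}). We find a deterministic $b\ge t_1-2$ with
\[
t_*\,\E\,e^{2bH}(0,0)\le\ell^{o(1)}.
\]
Let $\phi\ne0$ be smooth with compact support, and let $\hat\phi$ be the unit vector proportional to $\phi(x/\sqrt{t_*})$. Its support $\Omega$ has $O(t_*)$ sites. Jensen's inequality and the positivity of the operator $e^{2bH}$ give
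\[
e^{2b(\hat\phi,H\hat\phi)}\le(\hat\phi,e^{2bH}\hat\phi)\le\sum_{x\in\Omega}e^{2bH}(x,x).
\]
By translation invariance, the right side has mean at most $\ell^{o(1)}$. For each fixed $\omega>0$, Markov's inequality yields $\Prob[(\hat\phi,H\hat\phi)>\omega]\le\ell^{-\omega/(4\Lambda)+o(1)}\to0$. Passing to the limit for a countable dense family of $\phi$, we obtain almost surely
\begin{equation}\label{stable}
Q(\phi):=\int\Big[\frac14|\nabla\phi|^2-f_r'(U)\phi^2\Big]\ge0
\end{equation}
for all compactly supported Lipschitz functions $\phi$.

\textit{Step 4: the profile is constant.} Bounded stable solutions in the plane are monotone. This is a known fact going back to \cite{bcn,gg}, and we recall the short proof. The bounded function $U_i=\partial_iU$ solves the linearization of (\ref{elliptic}). So for any cutoff $\theta$,
\[
Q(|U_i|\theta)=Q(U_i\theta)=\frac14\int U_i^2|\nabla\theta|^2.
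\]
In two dimensions there are cutoffs $\theta_j$, equal to one on growing balls, with $\int|\nabla\theta_j|^2\to0$. The Cauchy--Schwarz inequality for the nonnegative form $Q$ then shows that $|U_i|$ is also a weak solution of the linearized equation. By Harnack's inequality, $U_i$ vanishes everywhere or nowhere.

It follows that the integral of $|U_i|$ along any line in direction $i$ is at most $2$. Translation invariance forces $\E|U_i|=0$, so $U$ is constant. By (\ref{elliptic}) and (\ref{stable}), it is a zero of $f_r$ in $[-1,1]$ with $f_r'\le0$. Thus $U\equiv m_*$ or $U\equiv-m_*$.

This holds along every subsequence, and $M-u\to0$. Hence $|M_0|\to m_*$, and $\av{M_0M_x}\to m_*^2$ for $|x|=O(\sqrt{t_*})$. Two walks at a distance of order $\sqrt{t_*}$ meet before time $\delta$ with probability $o(1)$, so (\ref{compare}) gives $\av{s_0s_x}=\av{M_0M_x}+o(1)$. Finally, (\ref{energy}) follows from (\ref{bond}) and $\ell\sim2/\sigma^2$.
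\end{proof}

Order on the scale $\sqrt{t_*}$ therefore appears at $r=1$, that is, on the line
\begin{equation}\label{line}
4K_3(2-h_o)-K_5T\sim16\,\sigma^{-4}e^{-2/\sigma^2},
\end{equation}
and it grows continuously from zero. By (\ref{energy}) there is no discontinuity of the energy at leading order, and no value of $r$ admits both a locally ordered and a locally disordered steady state. The onset is nevertheless extremely narrow, since its width $\Delta$ is exponentially small in $1/\sigma^2$.

We now turn to finite lattices.

\begin{theorem}\label{th3}
In the window (\ref{window}), let $L\to\infty$ with $\epsilon N\ln N/\pi\to\lambda\in(0,\infty)$. Then the steady-state law of $m$ converges weakly to the law with density
\begin{equation}\label{fss}
p(m)\propto(1-m^2)^{\lambda-1}\,e^{\lambda rm^2},\qquad -1<m<1.
\end{equation}
\end{theorem}

\begin{proof}
We have $\ln N\sim\ell$ and $t_*/N\sim\ell/(2\pi\lambda)$. Apply Lemma~\ref{lem3} in the steady state with $t=\ell^{-1/2}$. Since $tt_*/N\to\infty$, the walk has mixed on the torus, so $(P_tM(0))_x=m(0)+o(1)$. The remaining terms of (\ref{mild}) vanish in $L^2$, and thus $\|M_x(t)-m(0)\|_2\to0$. Averaging over $x$ gives the same for $m(t)$. Hence $\av{(M_x-m)^2}\to0$.

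Let $g$ be smooth on $[-1,1]$. The generator, applied to a primitive of $g$ evaluated at $m$, has zero steady-state mean. A flip changes $m$ by $-2s_x/N$, and $\sum_x(\mathcal{D}s)_x=0$. Taylor's formula and translation invariance give
\begin{equation}\label{stat}
\av{g(m)D_0}+\frac{2t_*}{N}\av{g'(m)c_0}=O(t_*/N^2).
\end{equation}
Evaluate these averages at time $\delta$. By (\ref{sde}),
\[
\|m(\delta)-m(0)\|_2\le C\ell^3\delta+2\sqrt{\delta t_*/N}=O(\ell^{-9/2}).
\]
Since $D_0$ and $t_*/N$ are $O(\ell^3)$, we may replace $m(\delta)$ by $m(0)$ with error $o(1)$. Now apply Lemma~\ref{lem2}, and then replace $M_0$ by $m$. Every limit law $\nu$ of $m$ therefore satisfies
\begin{equation}\label{stein}
\int[(1-m^2)g'(m)+2\lambda f_r(m)g(m)]\,d\nu=0.
\end{equation}
Put $q=(1-m^2)p$, so that $q'=2\lambda f_rp$. Given a polynomial $\varphi$ with $\int\varphi p=0$, take $g(m)=q(m)^{-1}\int_{-1}^m\varphi p$. This function is smooth at $-1$, as one sees by writing the integration variable as $-1+(1+m)a$ with $0\le a\le1$. It is smooth at $1$ for the same reason, because $\int_{-1}^m\varphi p=-\int_m^1\varphi p$. For this $g$ the integrand in (\ref{stein}) is $(qg)'/p=\varphi$. So $\nu$ and $p$ have the same moments, and they coincide.
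\end{proof}

Equation (\ref{fss}) has the form of the classical stationary density of a Wright--Fisher diffusion with mutation and selection. It has three consequences for simulations.

First, $T\chi/L^2$ tends to the variance of $|m|$ under $p$, which is positive. So $T\chi$ is of order $L^2$ throughout this regime. This includes $h_o=2$, where $r=-K_5\lim T/\Delta\le0$ and Theorem~\ref{th1} excludes any transition.

Second, $\ln p$ is a strictly concave function of $m^2$ when $\lambda>1$. Then $|m|$ has a single most probable value, which varies continuously with $r$. Separate peaks at $m=0$ and $m=\pm1$, the usual sign of phase coexistence, occur exactly when $\lambda<1$ and $r<1-1/\lambda$.

Third, small $\lambda$ produces a jump. Put $\lambda r=-\vartheta$ with $\vartheta=\tau\ln(1/\lambda)$, fix $\tau>0$, and let $\lambda\to0$. For fixed $0<a<1$, the unnormalized weight of $|m|<a$ is asymptotic to $\sqrt{\pi/\vartheta}$. The remaining weight is, up to constant factors,
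\[
\int_0^{1-a^2}y^{\lambda-1}e^{-\vartheta(1-y)}dy=\lambda^{\tau-1}(1-a^2)^\lambda+O(\vartheta e^{-\vartheta a^2}),
\]
where we used $e^{\vartheta y}-1\le\vartheta ye^{\vartheta y}$. Hence $|m|\to1$ for $\tau<1$, and $m\to0$ for $\tau>1$. At $h_o=2$ the parameter $\tau$ is proportional to $T$, so the magnetization drops from one to zero as the temperature rises.

The condition $\lambda=1$ defines a threshold width that depends on the size:
\begin{equation}\label{threshold}
\Phi(-2/\sigma)\sim\frac{\pi}{L^2\ln L},\qquad\mbox{so that}\quad\sigma\sim(\ln L)^{-1/2}.
\end{equation}
For $L=512$, the asymptotic formula for $\epsilon$ gives $\lambda\approx7\times10^{-6}$, $0.15$ and $16$ at $\sigma=0.3$, $0.4$ and $0.5$. This is consistent with the loss of first-order features above $\sigma=0.3$ in \cite{crok}. The comparison is only indicative, since those simulations were not done in the limit (\ref{window}).

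\section{Conclusions}

We have analyzed the master equation of the square-lattice NRFIM with double-gaussian fields. For $h_o\ge2$ it is paramagnetic at every positive temperature and every width, so it does not have the first-order transition reported at $h_o=2$. For small $\sigma>0$ that part of the phase diagram lies next to the voter model. There, local order appears continuously on the line (\ref{line}), with amplitude $\sqrt{1-1/r}$. Finite lattices follow the distribution (\ref{fss}). It produces a jump, a susceptibility of order $L^2$, and a threshold width that tends to zero as $L$ grows.

The proofs of Theorems~\ref{th2} and \ref{th3} use only the following properties: the rates are $w(s_xS_x)$ with $w$ positive and nonincreasing, $\epsilon\to0$, $\eta=O(\epsilon\ell^3)$, and $r_\sigma$ converges. They therefore apply to the two-parameter family of \cite{oliveira,drouffe}, in which $w(k)+w(-k)=1$, with $\pi/\ell$ as the prefactor in (\ref{energy}). Near the voter point of that family, local order sets in at $\frac14-w(2)\sim K_3^{-1}w(4)\ln^3[1/w(4)]$. The equation of the critical line of that family was asked for in \cite{drouffe}.

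Some questions are not settled here. Theorem~\ref{th2} gives order on the diverging scale $\sqrt{t_*}$ and an upper bound on the spontaneous magnetization. It does not prove order at infinite distance. It also does not exclude a jump that vanishes in the limit, and it says nothing about $h_o<2$ outside the window. Finally, the simulations of \cite{crok} implement the master equation by visiting every site once per step. For sweeps in a fixed order, (\ref{gap}) still gives uniqueness and exponential relaxation if the acceptance probabilities are halved, because an update then maps $s_x$ to a combination of total absolute weight at most $1-\kappa/2$. Sweeps with the full Metropolis probabilities are not covered by our proofs. It would be interesting to treat them, and to reexamine the cubic lattice \cite{crok3d} in the same way.

\end{document}
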